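\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\title{Optimal regularity for hypoelliptic porous medium equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal Sobolev regularity of entropy solutions to porous medium
equations built from H\"ormander vector fields, with a drift and with a measure as
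forcing term. If the diffusion exponent is $m>1$, a solution has $2/(m\ell+2k)$
derivatives along every commutator of $\ell\ge1$ diffusion fields and $k$ copies of
the drift. For the kinetic porous medium equation with a smooth force field this
gives $2/(m+2)$ derivatives in position. Different exponents in different
directions, and fast diffusion, are allowed. Counterexamples show that the Sobolev
exponents for bounded solutions are exact wherever the commutators have constant
rank. The proof lifts the kinetic formulation to a free nilpotent group of high
step, on which the linear operators belonging to all levels of the solution are
dilates of a single one.
\end{abstract}

\tableofcontents

\section{Introduction}

We study how many derivatives are gained by solutions of the hypoelliptic porous
medium equation
\begin{equation}\label{eq:main}
X_0u-\sum_{i=1}^q X_i^2\,u^{[m_i]}=S\qquad\text{in }\Omega,
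\end{equation}
where $\Omega\subset\R^n$ is open and bounded, $n\ge2$, $q\ge1$, $m_i>0$,
$u^{[m]}:=|u|^{m-1}u$, $S$ is a finite signed measure, and $X_0,\dots,X_q$ are
vector fields as in Assumption \ref{ass} below. One of the coordinates may be time.
Examples are the porous medium equation on a Riemannian or sub-Riemannian manifold,
written in a local frame, and the kinetic porous medium equation
\begin{equation}\label{eq:kin}
\partial_tf+v\cdot\nabla_xf=\Delta_vf^{[m]} .
\end{equation}

Equation \eqref{eq:main} degenerates in two ways: the diffusion acts in some
directions only, and its strength depends on $u$. Each degeneracy is well understood
in the absence of the other. In the linear case, H\"ormander \cite{Hor} proved
hypoellipticity, and Rothschild and Stein \cite{RS} showed that the gain is $2/r$
derivatives if commutators of weight at most $r$ span, where the drift counts twice.
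For the transfer of regularity in kinetic equations see Bouchut \cite{Bou}. For
$\partial_tu=\Delta u^{[m]}+S$ with integrable data and $m>1$, the first results by
velocity averaging are due to Tadmor and Tao \cite{TT}. Gess \cite{Ges} and Gess,
Sauer and Tadmor \cite{GST} then reached the optimal bound of almost $2/m$ space
derivatives in $L^m$. Nonlocal diffusion is treated in \cite{GS}.

Much less is known when both degeneracies are present. Equation \eqref{eq:kin} was
studied by Brigati, Carlier and Dolbeault \cite{BCD}, who point out in their
Section 2.4 that a hypoelliptic regularity theory for it was missing; see also
\cite{BDM}. The work closest to ours is that of Hao, Wu and Zhang \cite{HWZ}. For
$\partial_tf+v\cdot\nabla_xf=\Delta_v\Phi(f)$, with a class of nonlinearities that
contains the fast diffusion powers, they construct solutions and derive anisotropic
Besov estimates from level-dependent bounds on the Kolmogorov semigroup. Kinetic
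equations with $p$-growth are considered in \cite{DNZ}, and averaging lemmata for
first order operators with variable coefficients in \cite{EKM,AGV}. We know of no
earlier determination of the optimal regularity for general vector fields, even for
the porous medium equation on the Heisenberg group. This is the problem solved here.

For a word $\alpha=(i_1,\dots,i_l)$ in the letters $0,\dots,q$, write $|\alpha|=l$ and
\[
X_\alpha:=[X_{i_1},[X_{i_2},\dots,[X_{i_{l-1}},X_{i_l}]\dots]] .
\]

\begin{assumption}\label{ass}
The vector fields $X_0,\dots,X_q$ are real and smooth on $\Omega$, and the vectors
$X_\alpha(x)$ span $\R^n$ at every $x\in\Omega$.
\end{assumption}

If $\alpha$ contains $k$ times the letter $0$ and $\ell_i$ times the letter $i\ge1$,
we give it the weights
\[
d_\alpha:=2k+\sum_{i=1}^q\ell_i,\qquad
w_\alpha:=2k+\sum_{i=1}^qm_i\ell_i,\qquad
b_\alpha(\theta):=\theta w_\alpha+(1-\theta)d_\alpha .
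\]
The first is the weight of the linear theory. Let $r(\theta,x)$ be the least $r$ such
that the vectors $X_\alpha(x)$ with $b_\alpha(\theta)\le r$ span $\R^n$. Throughout,
\[
\max\{1,m_1,\dots,m_q\}<\kappa\le\infty,\qquad
I_\kappa:=\Big[-\frac1{\kappa-1},1\Big],\qquad
\gamma_p(\theta):=2\theta+\frac{2(1-\theta)}p,
\]
with $I_\infty=[0,1]$. All weights are positive for $\theta\in I_\kappa$, and so is
$\gamma_p(\theta)$ if $p<\kappa$.

\begin{thm}\label{thm:sob}
Let Assumption \ref{ass} hold, and let $u$ be an entropy solution to \eqref{eq:main}
(Definition \ref{def:sol} below) with $\|u\|_{L^\kappa(\Omega)}+|S|(\Omega)\le M$.
Let $x_0\in\Omega$, $1\le p<\kappa$ and
\begin{equation}\label{eq:sstar}
0<s<s_*(p,x_0):=\min_{\theta\in I_\kappa}\frac{\gamma_p(\theta)}{r(\theta,x_0)} .
\end{equation}
Then there is a ball $B$ centred at $x_0$ such that
\[
\|u\|_{W^{s,p}(B)}\le C .
\]
The ball and the constant depend only on $M$, $\Omega$, $x_0$, the vector fields and
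the exponents.
\end{thm}

Along an individual commutator we obtain more, including an endpoint estimate. For a
vector field $X$ let $\Delta_{hX}f:=f\circ e^{hX}-f$, where $e^{hX}$ is its flow.

\begin{thm}\label{thm:dir}
Let $u$ be as in Theorem \ref{thm:sob}, let $K\subset\Omega$ be compact and let
$\alpha$ be a word. The following estimates hold for $0<h\le h_0$, where $h_0$ and
$C$ depend on $u$ and $S$ only through $M$.
\begin{enumerate}
\item[(i)] If $p_\alpha:=w_\alpha/d_\alpha>1$, then
\begin{equation}\label{eq:weak}
\|\Delta_{hX_\alpha}^3u\|_{L^{p_\alpha,\infty}(K)}\le C\,h^{2/w_\alpha}.
\end{equation}
In particular the same bound holds in $L^p(K)$ for $1\le p<p_\alpha$.
\item[(ii)] If $1\le p<\kappa$ and
$0<s<\min_{\theta\in I_\kappa}\gamma_p(\theta)/b_\alpha(\theta)$, then
\[
\|\Delta_{hX_\alpha}^3u\|_{L^p(K)}\le C\,h^s .
\]
\end{enumerate}
\end{thm}

The exponents cannot be improved, already among continuous solutions.

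\begin{thm}\label{thm:opt}
Let Assumption \ref{ass} hold, $\theta\in[0,1]$ and $1\le p<\infty$. Let $\alpha$ be a
word and $U\subset\Omega$ a non-empty open set with
\begin{equation}\label{eq:irr}
X_\alpha(x)\notin\spn\{X_\beta(x):b_\beta(\theta)<b_\alpha(\theta)\}
\qquad\text{for all }x\in U .
\end{equation}
For every $s>\gamma_p(\theta)/b_\alpha(\theta)$ there is a non-negative entropy
solution $u\in C_c(U)$, with $S\in L^1(\Omega)$, such that
\[
u\notin W^{s,p}(U),\qquad
\limsup_{h\downarrow0}h^{-s}\|\Delta^3_{hX_\alpha}u\|_{L^p(U)}=\infty .
\]
In particular, let $\kappa=\infty$ and suppose that $r(\theta,\cdot)$ is constant near
$x_0$ for each $\theta\in[0,1]$. Then the conclusion of Theorem \ref{thm:sob} is false
for every $s>s_*(p,x_0)$.
\end{thm}

\begin{rem}
The last hypothesis holds for all $x_0$ in an open dense subset of $\Omega$, since the
rank of any family of vector fields is locally constant on such a set, and locally only
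finitely many families matter. If \eqref{eq:irr} holds for $\theta=1$, the order
$2/w_\alpha$ in \eqref{eq:weak} cannot be raised for any integrability exponent. If it
holds for $\theta=0$, this order is not reached in $L^p$ for any $p>p_\alpha$.
\end{rem}

\begin{rem}
All results are interior results, and optimality refers to the class of integrable
forcing terms. We do not decide whether \eqref{eq:weak} holds in the strong
$L^{p_\alpha}$ norm, nor whether $s_*$ is exact at points where the ranks jump or when
the minimum in \eqref{eq:sstar} is attained only at negative $\theta$.
\end{rem}

\begin{cor}\label{cor:kin}
Let $m>1$, and let $a(v)$ and $F(t,x,v)$ be smooth with $Da$ invertible. Every entropy
solution of
\[
\partial_tf+a(v)\cdot\nabla_xf+F\cdot\nabla_vf=\Delta_vf^{[m]}+S
\]
that lies in $L^\kappa$ for some $\kappa>m$ satisfies, jointly in $(t,x,v)$,
\[
f\in W^{s,p}_{\mathrm{loc}}\qquad\text{for all }0<s<\frac2{m+2},\qquad p=\frac{m+2}3 .
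\]
The statement becomes false if either $\frac2{m+2}$ or $\frac{m+2}3$ is increased.
\end{cor}

For $m>1$, Theorem \ref{thm:dir}(i) gives the following values in the standard examples.
\begin{center}
\begin{tabular}{llcc}
equation & direction & order & $p_\alpha$\\ \hline
porous medium equation & space & $2/m$ & $m$\\
on the Heisenberg group & centre & $1/m$ & $m$\\
kinetic equation \eqref{eq:kin} & position & $2/(m+2)$ & $(m+2)/3$\\
Kolmogorov chain & $k$-th integrated variable & $2/(m+2k)$ & $(m+2k)/(1+2k)$
\end{tabular}
\end{center}
The first line matches the exponents of \cite{Ges,GST}. In the third line the order is
larger than $2/(3m)$, the value suggested by the linear rule that position gains one
third of the regularity in velocity.

The proofs start from the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT},
in the parabolic form of Chen and Perthame \cite{CP}. For each level $\xi>0$, the
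function $\chi_\xi=\mathbf 1_{\{u>\xi\}}$ solves a linear equation,
\begin{equation}\label{eq:kinform}
\cL_\xi\chi_\xi=-\partial_\xi\mu_\xi,\qquad
\cL_\xi:=X_0-\sum_{i=1}^qm_i\xi^{m_i-1}X_i^2 ,
\end{equation}
and the mass of the measure $\mu_\xi$ is bounded uniformly in $\xi$. That such
information on the dissipation near $\xi=0$ leads to optimal exponents was discovered in
\cite{Ges}. For constant coefficients, $\cL_\xi$ is inverted by Fourier multipliers.
Kernels in physical space, with the diffusivity frozen at the level $\xi$, were used by
Bruno, Gess and Weber \cite{BGW} for the heat operator and in \cite{HWZ} for the
Kolmogorov operator.

For general vector fields there is no formula for the inverse, and the linear theory
cannot be applied level by level. Its constants degenerate as $\xi\to0$ or
$\xi\to\infty$, and the exact rate of this degeneration is what fixes the exponents.
Moreover, the right-hand side of \eqref{eq:kinform} forces us to differentiate the
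inverse in $\xi$.

The first ingredient is that the free nilpotent group of \cite{RS} has one dilation for
each generator. On this group all operators $\cL_\xi$ are dilates of a single operator,
so one pair of compactly supported kernels serves for every level and every scale. A
derivative in $\xi$ becomes an infinitesimal dilation of the kernel, which is harmless.

The vector fields realise the group only approximately, and with independent dilation
parameters the error need not be small relative to the finest scale; compare the
multi-parameter theory of Street \cite{Str}. The second ingredient removes this
difficulty. The part of $u$ at level $\lambda$ has $L^1$ norm at most a multiple of
$\min\{\lambda,\lambda^{1-\kappa}\}$, so the equation is needed only on time scales
$\tau$ below this number. There $\lambda=\tau^\theta$ with $\theta\in I_\kappa$, and all
dilation parameters lie between two fixed positive powers of $\tau$. We then lift to a
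group whose step is much larger than the bracket condition requires, which makes the
error negligible. The result is a decomposition of $u$ into blocks of $L^p$ size
$\tau^{\gamma_p(\theta)/2}$ that vary on the scale $\tau^{b_\alpha(\theta)/2}$ along
$X_\alpha$.

\subsection{Structure of the paper}

Section \ref{sec:pre} fixes the notation and the notion of solution. The block
decomposition is the averaging lemma of Section \ref{sec:avg} (Lemma \ref{lem:avg}).
In Section \ref{sec:app} we deduce Theorems \ref{thm:sob} and \ref{thm:dir} and
Corollary \ref{cor:kin}. Appendix \ref{app:lift} contains the lifting identities and
Appendix \ref{app:opt} the proof of Theorem \ref{thm:opt}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and Spaces}

We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the levels, scales and
increments involved, and $f\approx g$ if also $g\lesssim f$. The spaces $W^{s,p}$ are
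the Sobolev--Slobodeckij spaces, and
$\|f\|_{L^{p,\infty}}^p=\sup_{t>0}t^p|\{|f|>t\}|$.

Let $B$ be a ball, $K\subset B$ compact, $X$ a smooth vector field near $\bar B$ and
$J\ge1$ an integer. Integrating along the flow of $X$ gives, for small $h>0$,
\begin{equation}\label{eq:diff}
\|\Delta_{hX}^Jf\|_{L^p(K)}\lesssim
\min\big\{\|f\|_{L^p(B)},\,h^J\|X^Jf\|_{L^p(B)}\big\}.
\end{equation}
For $0<s<J$ and $1\le p<\infty$, the space $W^{s,p}$ lies between the real
interpolation spaces $(L^p,W^{J,p})_{s/J,1}$ and $(L^p,W^{J,p})_{s/J,\infty}$
\cite[Chapter 6]{BL}. Hence
\begin{equation}\label{eq:interp}
\|f\|_{W^{s,p}(B)}\lesssim\|f\|_{L^p(B)}^{1-s/J}\|f\|_{W^{J,p}(B)}^{s/J},
\qquad
\|\Delta^J_{hX}f\|_{L^p(K)}\lesssim h^s\|f\|_{W^{s,p}(B)} .
\end{equation}

\subsection{Entropy solution}

\begin{defn}\label{def:sol}
A function $u\in L^\kappa(\Omega)$ is an entropy solution to \eqref{eq:main} if it
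solves the equation in the sense of distributions and if, for all $\xi>0$ and both
signs,
\begin{equation}\label{eq:entropy}
X_0(\pm u-\xi)_+-\sum_{i=1}^qX_i^2\big(\pm u^{[m_i]}-\xi^{m_i}\big)_+\le|S|
\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
\end{defn}

These are Kru\v zkov's inequalities with the source replaced by its modulus. They follow
from Kato's inequality if $u\in C^1$ and $u^{[m_i]}\in C^2$. They are preserved when $u$
and the $u^{[m_i]}$ converge in $L^1$ and $S$ converges in total variation. For a Cauchy
problem with $X_0=\partial_t+\cdots$ one may extend $u$ by zero to $t<0$ and add
$u_0\,\delta_{t=0}$ to $S$. First order terms $c\,X_iu^{[m_i]}$ can be moved into $S$
whenever they are integrable.

\section{Averaging Lemmata}\label{sec:avg}

In this section $x_0\in\Omega$ and $\kappa<\infty$ are fixed. The weights of the
one-letter words are $b_0=2$ and $b_i(\theta)=1+\theta(m_i-1)$. They lie in an interval
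$[\underline b,\overline b]\subset(0,\infty)$ for $\theta\in I_\kappa$. Let the
commutators of length at most $N_0$ span at $x_0$, and fix any integer $N$ with
\begin{equation}\label{eq:N}
N\underline b\ge N_0\overline b+2 .
\end{equation}
Since $r(\theta,x_0)\le N_0\overline b$, only words of length at most $N$ enter the
definition of $r(\theta,x_0)$. So $r(\cdot,x_0)$ is a minimum of finitely many maxima of
affine functions, and it is continuous.

Let $\g$ be the free nilpotent Lie algebra of step $N$ with generators $Y_0,\dots,Y_q$,
and define $Y_\alpha$ in the same way as $X_\alpha$. Choose a basis
$(Y_\beta)_{\beta\in\cB}$ of such commutators, with coordinates $y_\beta$ and Euclidean
norm $|y|$. We identify $\g$ with its simply connected group by the exponential map.
Let $L_\alpha$ and $R_\alpha$ be the left and right invariant vector fields that equal
$Y_\alpha$ at the origin. They are divergence free, because Lebesgue measure is
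bi-invariant.

For $\varrho=(\varrho_0,\dots,\varrho_q)\in(0,\infty)^{q+1}$ and
$\alpha=(i_1,\dots,i_l)$, put $\varrho_\alpha=\varrho_{i_1}\cdots\varrho_{i_l}$. The
linear map with $D_\varrho Y_\alpha=\varrho_\alpha Y_\alpha$ is an automorphism.
Therefore
\begin{equation}\label{eq:dil}
L_\alpha(F\circ D_\varrho)=\varrho_\alpha(L_\alpha F)\circ D_\varrho,\qquad
R_\alpha(F\circ D_\varrho)=\varrho_\alpha(R_\alpha F)\circ D_\varrho .
\end{equation}
Let $\Lambda:=D_{(4,2,\dots,2)}$ and write $\det\Lambda=2^Q$, so that $Q\ge3$.

\begin{lem}\label{lem:kernels}
Let $P:=-L_0-\sum_{i=1}^qL_i^2$. There are $\phi,E\in C_c^\infty(\g)$ such that
\[
\int\phi=1,\qquad PE=\phi'-\phi,\qquad\text{where }\phi':=2^Q\phi\circ\Lambda .
\]
\end{lem}

\begin{proof}
The operator $P$ is left invariant and homogeneous of degree $2<Q$ for the dilations
$D_{(t^2,t,\dots,t)}$. Both $P$ and its transpose are hypoelliptic by \cite{Hor}. By
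Folland's theorem \cite[Theorem 2.1]{Fol}, such an operator has a fundamental solution
$\Gamma$ that is smooth away from $0$ and homogeneous of degree $2-Q$.

Take $\zeta\in C_c^\infty(\g)$ equal to $1$ near $0$, and set
$\phi:=\delta_0-P(\zeta\Gamma)$. This is a smooth function with compact support and
integral $1$. Since $(\zeta\circ\Lambda)\Gamma=2^{Q-2}(\zeta\Gamma)\circ\Lambda$, we have
$P\big((\zeta\circ\Lambda)\Gamma\big)=\delta_0-\phi'$. Thus
$E:=(\zeta-\zeta\circ\Lambda)\Gamma$ has the required properties.
\end{proof}

Fix $R$ such that $\phi,\phi',E$ are supported in $\{|y|\le R\}$. Define
\[
\Theta(y,x):=\exp\Big(\sum_{\beta\in\cB}y_\beta X_\beta\Big)x .
\]
Choose $\cB_0\subset\cB$, consisting of words of length at most $N_0$, such that
$(X_\beta(x_0))_{\beta\in\cB_0}$ is a basis of $\R^n$. Note that
$\partial_{y_\beta}\Theta(0,x)=X_\beta(x)$. Hence there are balls
$B\Subset B'\Subset\Omega$ centred at $x_0$ and a neighbourhood $V$ of $0\in\g$ with the
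following properties.
\begin{itemize}
\item For $y\in V$, the map $\Theta(y,\cdot)$ sends $\bar B$ diffeomorphically into
$B'$, with Jacobian at least $\frac12$.
\item The vectors $\partial_{y_\beta}\Theta$, $\beta\in\cB_0$, form a basis at every
point of $V\times\bar B$.
\item Every family of commutators of length at most $N$ that is a basis at $x_0$ is a
basis on $\bar B$.
\end{itemize}
The next lemma is a version of the lifting of \cite{RS,Goo}. We prove it in
Appendix \ref{app:lift}.

\begin{lem}\label{lem:lift}
Let $|\alpha|\le N$. There are smooth functions $c_\beta,c_\beta'$ on $V\times\bar B$,
$\beta\in\cB_0$, such that for every smooth $f$ the function $F=f\circ\Theta$ satisfies
\begin{equation}\label{eq:lift}
(X_\alpha f)\circ\Theta=L_\alpha F+\sum_{\beta\in\cB_0}c_\beta\,\partial_{y_\beta}F,
\qquad
X_\alpha F=R_\alpha F+\sum_{\beta\in\cB_0}c'_\beta\,\partial_{y_\beta}F .
\end{equation}
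Here $L_\alpha,R_\alpha$ act in $y$ and $X_\alpha$ acts in $x$. As $\varepsilon\to0$, the
functions $c_\beta(D_{(\varepsilon,\dots,\varepsilon)}y,x)$ and
$c'_\beta(D_{(\varepsilon,\dots,\varepsilon)}y,x)$ are $O(\varepsilon^{N+1-|\alpha|})$ in
$C^j(\{|y|\le R\}\times\bar B)$ for every $j$.
\end{lem}

We now choose the dilations. With a small $c_0\in(0,1)$, the parameters
$\lambda,\xi,\tau$ will range over
\begin{equation}\label{eq:range}
\lambda\in2^{\mathbb Z},\qquad\frac\lambda2\le\xi\le2\lambda,\qquad
0<\tau\le\tau_\lambda:=c_0\min\{\lambda,\lambda^{1-\kappa}\}.
\end{equation}
Then $\lambda=\tau^\theta$ for a unique $\theta=\theta(\lambda,\tau)\in I_\kappa$. Set
\[
\varrho_0:=\tau,\qquad\varrho_i:=(m_i\xi^{m_i-1}\tau)^{1/2}\quad(1\le i\le q).
\]
With this choice
\begin{equation}\label{eq:scales}
\tau\cL_\xi=\varrho_0X_0-\sum_{i=1}^q(\varrho_iX_i)^2,\qquad
\varrho_\alpha\approx\lambda^{(w_\alpha-d_\alpha)/2}\tau^{d_\alpha/2}
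=\tau^{b_\alpha(\theta)/2}.
\end{equation}
In particular $\varepsilon:=\max_i\varrho_i\lesssim\tau^{\underline b/2}$. We fix $c_0$ so
small that $\varepsilon\le1$ and $\{|y|\le\varepsilon R\}\subset V$.

For a smooth kernel $k(z,x)$ on $\g\times\bar B$, supported in $|z|\le R$, define
\[
T_{\xi,\tau}[k]f(x):=\int_\g k(z,x)\,f\big(\Theta(D_\varrho z,x)\big)\,dz,\qquad x\in B .
\]
The transpose of this operator maps $C_c^\infty(B)$ to $C_c^\infty(B')$. So it acts on
distributions, and identities proved for smooth $f$ extend to them. The symbol $\cO$
stands for any operator $T_{\xi,\tau}[k]$ whose kernel is bounded in every $C^j$,
uniformly over \eqref{eq:range}. It may change from one occurrence to the next.

\begin{lem}\label{lem:calc}
The following hold uniformly over \eqref{eq:range}, for $|\alpha|\le N$.
\begin{enumerate}
\item[(i)] $\cO$ is bounded from $L^p(B')$ to $L^p(B)$ for $1\le p\le\infty$, and from
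measures on $B'$ to measures on $B$.
\item[(ii)] $\tau^{b_\alpha(\theta)/2}X_\alpha\cO=\cO$, and
$\tau^{r(\theta,x_0)/2}\partial_{x_j}\cO=\cO$ for $1\le j\le n$.
\item[(iii)] $T_{\xi,\tau}[\phi'-\phi]=\tau\,T_{\xi,\tau}[E]\,\cL_\xi+\tau\cO$.
\item[(iv)] $\xi\,\partial_\xi T_{\xi,\tau}[E]=\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Minkowski's inequality and the bound on the Jacobian. For measures
one uses that the transpose is bounded in the supremum norm. We write $T=T_{\xi,\tau}$
and prove the rest in three steps.

\paragraph{Step 1} Let $k$ be a uniformly bounded kernel. Insert \eqref{eq:lift} in the
definition of $T$ and integrate by parts in $z$. By \eqref{eq:dil} and
$\partial_{z_\beta}(F\circ D_\varrho)=\varrho_\beta(\partial_{y_\beta}F)\circ D_\varrho$,
this gives
\[
T[k]\,\varrho_\alpha X_\alpha=-T[L_\alpha k]+T[e],\qquad
\varrho_\alpha X_\alpha T[k]=T[\varrho_\alpha X_\alpha k-R_\alpha k]+T[e'],
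\]
where
\[
e(z,x)=-\sum_{\beta\in\cB_0}\frac{\varrho_\alpha}{\varrho_\beta}\,
\partial_{z_\beta}\big(k(z,x)\,c_\beta(D_\varrho z,x)\big)
\]
and $e'$ is the same expression with $c'_\beta$. We have
$D_\varrho=D_{(\varepsilon,\dots,\varepsilon)}D_{\varrho/\varepsilon}$, and
$D_{\varrho/\varepsilon}$ is a contraction. Also $\varrho_\alpha\le\varepsilon^{|\alpha|}$,
and $\varrho_\beta\gtrsim\tau^{N_0\overline b/2}$ for $\beta\in\cB_0$. Therefore
Lemma \ref{lem:lift} and \eqref{eq:N} give, for every $j$,
\[
\|e\|_{C^j}+\|e'\|_{C^j}\lesssim\varepsilon^{N+1}\tau^{-N_0\overline b/2}
\lesssim\tau^{((N+1)\underline b-N_0\overline b)/2}\le\tau .
\]
We have shown that
\begin{equation}\label{eq:rules}
T[k]\,\varrho_\alpha X_\alpha=-T[L_\alpha k]+\tau\cO,\qquad
\varrho_\alpha X_\alpha\cO=\cO .
\end{equation}

\paragraph{Step 2} The second rule in \eqref{eq:rules} and \eqref{eq:scales} give the
first claim in (ii). On $\bar B$, each $\partial_{x_j}$ is a combination of fields
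$X_\alpha$ with $b_\alpha(\theta)\le r(\theta,x_0)$. The coefficients are smooth, and only
finitely many such representations are needed as $\theta$ varies. This gives the second
claim.

Applying the first rule twice yields $T[E](\varrho_iX_i)^2=T[L_i^2E]+\tau\cO$. By
\eqref{eq:scales} we conclude that $\tau T[E]\cL_\xi=T[PE]+\tau\cO$. This is (iii), by
Lemma \ref{lem:kernels}.

\paragraph{Step 3} We have
$\xi\partial_\xi\varrho_\beta=\frac12(w_\beta-d_\beta)\varrho_\beta$. An integration by
parts gives
\[
\xi\,\partial_\xi T[E]
=-\frac12\sum_{\beta\in\cB}(w_\beta-d_\beta)\,T\big[\partial_{z_\beta}(z_\beta E)\big],
\]
which proves (iv).
\end{proof}

Fix $\psi\in C_c^\infty((\frac12,2))$ with $0\le\psi\le1$ and
$\sum_{\lambda\in2^{\mathbb Z}}\psi(\xi/\lambda)=1$ for $\xi>0$. Put
$\mathcal T_\lambda:=\{4^{-j}\tau_\lambda:j\ge0\}$.

\begin{lem}[Averaging lemma]\label{lem:avg}
Let $\chi:B'\times(0,\infty)\to[0,1]$ be measurable, and let $(\mu_\xi)_{\xi>0}$ be a
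weakly continuous family of measures on $B'$. Suppose that \eqref{eq:kinform} holds in
$\mathcal D'(B'\times(0,\infty))$ and that
\begin{equation}\label{eq:hyp}
|\mu_\xi|(B')\le M_1,\qquad\|\chi_\xi\|_{L^1(B')}\le M_1\min\{1,\xi^{-\kappa}\}
\qquad\text{for all }\xi>0 .
\end{equation}
Then $\bar\chi_\lambda:=\int\psi(\xi/\lambda)\chi_\xi\,d\xi$ can be written as
$\bar\chi_\lambda=\sum_{\tau\in\mathcal T_\lambda}\bar\chi_{\lambda,\tau}$ in $L^1(B)$,
where, with $\theta=\theta(\lambda,\tau)$,
\begin{align}
\|X_\alpha^J\bar\chi_{\lambda,\tau}\|_{L^p(B)}
&\lesssim\tau^{(\gamma_p(\theta)-Jb_\alpha(\theta))/2},\label{eq:block1}\\
\|\bar\chi_{\lambda,\tau}\|_{W^{J,p}(B)}
&\lesssim\tau^{(\gamma_p(\theta)-Jr(\theta,x_0))/2}\label{eq:block2}
\end{align}
for all $1\le p\le\infty$, all integers $J\ge0$ and all $|\alpha|\le N$. The constants
depend on $\chi$ and $\mu$ only through $M_1$.
\end{lem}

\begin{proof}
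We first define the blocks, then bound them in $L^\infty$ and in $L^1$, and finally
interpolate.

\paragraph{Step 1} Let
\[
U_{\lambda,\tau}:=\int\psi(\xi/\lambda)\,T_{\xi,\tau}[\phi]\chi_\xi\,d\xi .
\]
Since $\int\phi=1$, dominated convergence gives $U_{\lambda,\tau}\to\bar\chi_\lambda$ in
$L^1(B)$ as $\tau\to0$. Replacing $\tau$ by $\tau/4$ replaces $D_\varrho$ by
$D_\varrho\Lambda^{-1}$, so that $T_{\xi,\tau/4}[\phi]=T_{\xi,\tau}[\phi']$. We set
\[
\bar\chi_{\lambda,\tau_\lambda}:=U_{\lambda,\tau_\lambda/4},\qquad
\bar\chi_{\lambda,\tau}:=U_{\lambda,\tau/4}-U_{\lambda,\tau}\quad\text{for }\tau<\tau_\lambda .
\]
The sum over $\mathcal T_\lambda$ telescopes to $\bar\chi_\lambda$, and every block has
the form
\begin{equation}\label{eq:rep1}
\bar\chi_{\lambda,\tau}=\int_{\lambda/2}^{2\lambda}\cO\chi_\xi\,d\xi .
\end{equation}
Hence $\|\bar\chi_{\lambda,\tau}\|_{L^\infty(B)}\lesssim\lambda$. By \eqref{eq:hyp},
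\begin{equation}\label{eq:mass}
\int_{\lambda/2}^{2\lambda}\|\chi_\xi\|_{L^1(B')}\,d\xi\lesssim\tau_\lambda\le1 ,
\end{equation}
so the first block also satisfies
$\|\bar\chi_{\lambda,\tau_\lambda}\|_{L^1(B)}\lesssim\tau_\lambda$.

\paragraph{Step 2} Let $\tau<\tau_\lambda$. We use Lemma \ref{lem:calc}(iii), then
equation \eqref{eq:kinform} with an integration by parts in $\xi$, and then
Lemma \ref{lem:calc}(iv):
\begin{align}
\bar\chi_{\lambda,\tau}
&=\tau\int\psi(\xi/\lambda)\,T_{\xi,\tau}[E]\,\cL_\xi\chi_\xi\,d\xi
+\tau\int_{\lambda/2}^{2\lambda}\cO\chi_\xi\,d\xi\notag\\
&=\tau\int\partial_\xi\big(\psi(\xi/\lambda)\,T_{\xi,\tau}[E]\big)\mu_\xi\,d\xi
+\tau\int_{\lambda/2}^{2\lambda}\cO\chi_\xi\,d\xi\notag\\
&=\tau\int_{\lambda/2}^{2\lambda}\big(\lambda^{-1}\cO\mu_\xi+\cO\chi_\xi\big)\,d\xi .
\label{eq:rep2}
\end{align}
These are identities in $\mathcal D'(B)$. The second one is \eqref{eq:kinform} tested with
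$\psi(\xi/\lambda)\,T_{\xi,\tau}[E]^tg$ for $g\in C_c^\infty(B)$. By \eqref{eq:hyp} and
\eqref{eq:mass} we obtain $\|\bar\chi_{\lambda,\tau}\|_{L^1(B)}\lesssim\tau$.

\paragraph{Step 3} By Lemma \ref{lem:calc}(ii), the forms \eqref{eq:rep1} and
\eqref{eq:rep2} are preserved when we apply $\tau^{b_\alpha(\theta)/2}X_\alpha$ or
$\tau^{r(\theta,x_0)/2}\partial_{x_j}$, any fixed number of times. The resulting functions
are therefore again $O(\lambda)$ in $L^\infty(B)$ and $O(\tau)$ in $L^1(B)$. Their $L^p$
norms are at most a multiple of
$\lambda^{1-1/p}\tau^{1/p}=\tau^{\gamma_p(\theta)/2}$. This proves \eqref{eq:block1} and
\eqref{eq:block2}.
\end{proof}

\section{Application to Hypoelliptic Porous Medium Equations}\label{sec:app}

We first check that entropy solutions satisfy the hypotheses of the averaging lemma.

\begin{lem}\label{lem:apriori}
Let $\kappa<\infty$, let $u$ be as in Theorem \ref{thm:sob}, and let $B'\Subset\Omega$.
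For $\xi>0$ define
\[
\chi_\xi:=\mathbf 1_{\{u>\xi\}},\qquad
\mu_\xi:=X_0(u-\xi)_+-\sum_{i=1}^qX_i^2\big(u^{[m_i]}-\xi^{m_i}\big)_+ .
\]
Then the hypotheses of Lemma \ref{lem:avg} hold, with $M_1$ depending on $u$ and $S$ only
through $M$.
\end{lem}

\begin{proof}
Differentiating $\mu_\xi$ in $\xi$ gives \eqref{eq:kinform}. The bound on $\chi_\xi$ is
Chebyshev's inequality. By \eqref{eq:entropy}, $|S|-\mu_\xi$ is a non-negative
distribution, hence a measure. Testing it with $\zeta\in C_c^\infty(\Omega)$, where
$0\le\zeta\le1$ and $\zeta=1$ on $B'$, yields
\[
|\mu_\xi|(B')\le2|S|(\Omega)+|\langle\mu_\xi,\zeta\rangle|
\le2|S|(\Omega)+C\int_\Omega\Big(|u|+\sum_{i=1}^q|u|^{m_i}\Big).
\]
The right-hand side is controlled by $M$ and does not depend on $\xi$. Finally
$\xi\mapsto\mu_\xi$ is continuous in $\mathcal D'$ and bounded in mass, so it is weakly
continuous.
\end{proof}

In the proofs of Theorems \ref{thm:sob} and \ref{thm:dir} we may assume $\kappa<\infty$.
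Indeed, a bounded solution lies in every $L^\kappa$, and by continuity in $\theta$ the
minima over $I_\kappa$ converge to those over $I_\infty$. Since $-u$ is an entropy
solution with source $-S$, it also suffices to estimate $u_+$. By Lemmata \ref{lem:avg}
and \ref{lem:apriori},
\begin{equation}\label{eq:decomp}
u_+=\sum_{\lambda\in2^{\mathbb Z}}\bar\chi_\lambda
=\sum_{\lambda\in2^{\mathbb Z}}\sum_{\tau\in\mathcal T_\lambda}\bar\chi_{\lambda,\tau}
\qquad\text{in }L^1(B).
\end{equation}
The definition of $\tau_\lambda$ shows that
\begin{equation}\label{eq:sum}
\sum_{\lambda\in2^{\mathbb Z}}\sum_{\tau\in\mathcal T_\lambda}\tau^c<\infty
\qquad\text{for every }c>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
Take an integer $J>s$. By \eqref{eq:interp} and \eqref{eq:block2},
\[
\|\bar\chi_{\lambda,\tau}\|_{W^{s,p}(B)}
\lesssim\tau^{(\gamma_p(\theta)-s\,r(\theta,x_0))/2}
\le\tau^{(s_*-s)\underline b/2},
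\]
where we used $\gamma_p(\theta)\ge s_*\,r(\theta,x_0)$ and
$r(\theta,x_0)\ge\underline b$. Summing by means of \eqref{eq:decomp} and \eqref{eq:sum}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dir}]
We take $N\ge|\alpha|$ in Section \ref{sec:avg}. By a finite covering we may assume that
$K\subset B$. From \eqref{eq:diff} and \eqref{eq:block1},
\begin{equation}\label{eq:blockdiff}
\|\Delta^3_{hX_\alpha}\bar\chi_{\lambda,\tau}\|_{L^p(K)}
\lesssim\tau^{\gamma_p(\theta)/2}\min\big\{1,\big(h\,\tau^{-b_\alpha(\theta)/2}\big)^3\big\}.
\end{equation}

\paragraph{Part (i)} Write $w=w_\alpha$, $d=d_\alpha$ and
$\tau_*:=h^{2/d}\lambda^{1-w/d}$. By \eqref{eq:scales},
$h\,\tau^{-b_\alpha(\theta)/2}=(\tau_*/\tau)^{d/2}$. We use \eqref{eq:blockdiff} with
$p=1$, for which $\gamma_1=2$. Since $3d/2>1$,
\[
\|\Delta^3_{hX_\alpha}\bar\chi_\lambda\|_{L^1(K)}
\lesssim\sum_{\tau\in\mathcal T_\lambda}\tau\min\{1,(\tau_*/\tau)^{3d/2}\}
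\lesssim h^{2/d}\lambda^{1-w/d}.
\]
Let $t>0$. As $0\le\bar\chi_\lambda\le2\lambda$, the levels $\lambda\le t/64$ contribute
at most $t/2$ to $|\Delta^3_{hX_\alpha}u_+|$ at every point. For the other levels we use
Chebyshev's inequality and $w>d$:
\[
\big|\{x\in K:|\Delta^3_{hX_\alpha}u_+|>t\}\big|
\lesssim\frac1t\sum_{\lambda>t/64}h^{2/d}\lambda^{1-w/d}
\lesssim h^{2/d}\,t^{-w/d}.
\]
This is \eqref{eq:weak}. The bound in $L^p(K)$ follows because $K$ has finite measure.

\paragraph{Part (ii)} Let $s_\alpha$ denote the minimum in the statement. Taking
$\theta=0$ shows that $s<s_\alpha\le2$. Hence the right-hand side of \eqref{eq:blockdiff}
is at most
\[
h^s\,\tau^{(\gamma_p(\theta)-s\,b_\alpha(\theta))/2}
\le h^s\,\tau^{(s_\alpha-s)\underline b/2},
\]
and we conclude by \eqref{eq:decomp} and \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kin}]
Take $X_0=\partial_t+a\cdot\nabla_x+F\cdot\nabla_v$ and $X_i=\partial_{v_i}$. Since $Da$
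is invertible, the fields $X_0$, $X_i$ and $[X_i,X_0]$ form a basis. Every other non-zero
commutator contains both the letter $0$ and a letter $i\ge1$. Thus
$r(\theta,\cdot)=3+\theta(m-1)$ everywhere. For $p=\frac{m+2}3$,
\[
\gamma_p(\theta)=\frac2p\big(1+\theta(p-1)\big)=\frac2{m+2}\big(3+\theta(m-1)\big),
\]
so $s_*=\frac2{m+2}$ and Theorem \ref{thm:sob} applies. For $\kappa=\infty$ and general
$p$, the quotient in \eqref{eq:sstar} is monotone in $\theta$, which gives
$s_*=\min\{\frac2{m+2},\frac2{3p}\}$. The last assertion now follows from
Theorem \ref{thm:opt}.
\end{proof}

\appendix

\section{The lifting identities}\label{app:lift}

For vector fields $A$ and $Z$, variation of constants gives
\begin{equation}\label{eq:var}
\frac d{d\sigma}\Big|_{\sigma=0}e^{A+\sigma Z}x
=\int_0^1\big((e^{tA})_*Z\big)(e^Ax)\,dt
=d(e^A)_x\int_0^1\big((e^{tA})^*Z\big)(x)\,dt .
\end{equation}
Moreover $\frac d{dt}(e^{tA})^*Z=(e^{tA})^*[A,Z]$ and $(e^{tA})_*=(e^{-tA})^*$.

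\begin{proof}[Proof of Lemma \ref{lem:lift}]
Let $\pi$ be the linear map from $\g$ to vector fields with $\pi Y_\beta=X_\beta$ for
$\beta\in\cB$. Since $\g$ is free of step $N$, we have $\pi Y_\alpha=X_\alpha$, and $\pi$
preserves commutators of total length at most $N$. With $g(z):=(1-e^{-z})/z$, the formula
for the differential of the exponential map shows that the coefficient vectors of the
invariant fields are
\[
L_\alpha(y)=g(\ad y)^{-1}Y_\alpha,\qquad R_\alpha(y)=g(-\ad y)^{-1}Y_\alpha .
\]
Apply \eqref{eq:var} with $A=\pi y$. We obtain $L_\alpha F=(W_yf)\circ\Theta$ and
$R_\alpha F=W'_yF$, where
\[
W_y:=\int_0^1(e^{tA})_*\,\pi L_\alpha(y)\,dt,\qquad
W'_y:=\int_0^1(e^{tA})^*\,\pi R_\alpha(y)\,dt .
\]

Now replace $y$ by $D_{(\varepsilon,\dots,\varepsilon)}y$. Then $W_y$ and $W'_y$ are
smooth in $\varepsilon$, and their Taylor series at $\varepsilon=0$ are those of
$g(\ad A)\,\pi L_\alpha(y)$ and $g(-\ad A)\,\pi R_\alpha(y)$. The coefficient of
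$\varepsilon^j$ consists of commutators of total length $j+|\alpha|$. If
$j+|\alpha|\le N$, it is therefore the image under $\pi$ of the corresponding coefficient
of $g(\ad y)L_\alpha(y)=Y_\alpha$, or of $g(-\ad y)R_\alpha(y)=Y_\alpha$. By Taylor's
formula, $X_\alpha-W_y$ and $X_\alpha-W'_y$ are $O(\varepsilon^{N+1-|\alpha|})$, together
with all derivatives in the undilated variable $y$ and in $x$.

It remains to define $c_\beta$ and $c'_\beta$ as the coefficients of the vectors
$(X_\alpha-W_y)(\Theta(y,x))$ and $d_x\Theta\,(X_\alpha-W'_y)(x)$ in the basis
$(\partial_{y_\beta}\Theta)_{\beta\in\cB_0}$.
\end{proof}

\section{Optimality and scaling}\label{app:opt}

The counterexamples are sums of bumps with the size and shape of the blocks in
Lemma \ref{lem:avg}. The charts in Step 2 are those of Nagel, Stein and Wainger
\cite{NSW}. We include the short argument that is available when the ranks are constant.

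\begin{proof}[Proof of Theorem \ref{thm:opt}]
We write $b_\beta=b_\beta(\theta)$ and fix an integer $J>\max\{s,3\}$.

\paragraph{Step 1} Let $\mathcal F_\omega(x):=\spn\{X_\beta(x):b_\beta\le\omega\}$.
Locally only finitely many of these spaces are distinct, and their dimensions are lower
semicontinuous. After shrinking $U$ to a ball we may assume that all the dimensions are
constant near $\bar U$. By \eqref{eq:irr}, after shrinking again there is a frame
$(X_\beta)_{\beta\in\mathcal A}$ with $\alpha\in\mathcal A$ whose members of weight at
most $\omega$ span $\mathcal F_\omega$, for every $\omega$.

For $0<\tau\le1$ set $V_\beta:=\tau^{b_\beta/2}X_\beta$. By the Jacobi identity,
$[X_\beta,X_{\beta'}]$ takes values in $\mathcal F_{b_\beta+b_{\beta'}}$. Hence
\begin{equation}\label{eq:struct}
[V_\beta,V_{\beta'}]=\sum_{\nu\in\mathcal A}c_{\beta\beta'}^\nu V_\nu,\qquad
\tau^{b_i/2}X_i=\sum_{\nu\in\mathcal A}c_i^\nu V_\nu\quad(0\le i\le q),
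\end{equation}
with coefficients that are bounded in every $C^j(U)$, uniformly in $\tau$.

\paragraph{Step 2} Let $U'\Subset U$ be a ball and let $\tau$ be small. For $x\in U'$ and
$z\in\R^{\mathcal A}$ with $|z|\le1$, put $A:=\sum_\beta z_\beta V_\beta$ and
$\Psi_x(z):=e^Ax$. This is the exponential chart of the frame $(X_\beta)$ composed with a
diagonal matrix. So it is a diffeomorphism onto its image, and its Jacobian is comparable
to $\prod_\beta\tau^{b_\beta/2}$.

By \eqref{eq:var}, $\partial_{z_\beta}\Psi_x=\int_0^1Z_\beta(t)\,dt$ with
$Z_\beta(t):=((e^{tA})_*V_\beta)(\Psi_x(z))$. By \eqref{eq:struct},
\[
Z_\beta'(t)=-\sum_{\beta',\nu}z_{\beta'}\,
c^\nu_{\beta'\beta}\big(\Psi_x((1-t)z)\big)\,Z_\nu(t),\qquad
Z_\beta(0)=V_\beta(\Psi_x(z)).
\]
The coefficients of this linear system are $O(|z|)$ and have bounded derivatives in $z$.
Thus the matrix that expresses the $\partial_{z_\beta}\Psi_x$ in terms of the $V_\nu$ is
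the identity plus $O(|z|)$, with bounded derivatives. Consequently, on a ball
$|z|\le\rho_0$ independent of $x$ and $\tau$, the fields $V_\nu$ and $\tau^{b_i/2}X_i$
have coefficients in the chart $\Psi_x$ that are uniformly bounded in every $C^j$.

Let $Q(x,\rho):=\Psi_x(\{|z|<\rho\})$, and fix a small $\rho>0$. If $Q(x,\rho)$ meets
$Q(x',\rho)$, then $x'\in Q(x,C\rho)$. Indeed, $x'$ is reached from a common point by
flowing for unit time along a field of size $O(\rho)$ in the chart $\Psi_x$. So for a
maximal disjoint family of cells $Q(x_j,\rho)$ with $x_j\in U'$, the enlarged cells cover
$U'$, and the family has total volume $\gtrsim|U'|$.

Since $b_\beta\ge1-\theta$ and $n\ge2$, a single cell has volume
$\lesssim\tau^{1-\theta}$. We can therefore select a subfamily whose total volume is
comparable to $\tau^{1-\theta}$, with constants depending on $U'$ but not on $\tau$.

\paragraph{Step 3} Let $t_0:=\rho/(2J)$. In the chart $\Psi_{x_j}$, the integral curve of
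$V_\alpha$ through $0$ is $t\mapsto te_\alpha$. By Gronwall's inequality there is a small
$\eta>0$, independent of $j$ and $\tau$, such that the integral curves starting in
$|z|<\eta/2$ lie in $\{\eta<|z|<\rho\}$ at the times $t_0,2t_0,\dots,Jt_0$.

Take $\varphi\in C_c^\infty(\{|z|<\eta\})$ with $0\le\varphi\le1$ and $\varphi=1$ on
$|z|\le\eta/2$. Take an integer $L\ge3$ with $Lm_i\ge3$ for all $i$. Define, summing over
the selected cells,
\[
v_\tau:=\tau^\theta\sum_j\varphi^L\circ\Psi_{x_j}^{-1}.
\]
Then $v_\tau$ and the $v_\tau^{m_i}$ are $C^2$. By Step 2,
\[
|X_0v_\tau|\lesssim\tau^{\theta-1},\qquad
|X_i^2v_\tau^{m_i}|\lesssim\tau^{\theta m_i-b_i}=\tau^{\theta-1}.
\]
The support has volume $\lesssim\tau^{1-\theta}$, so
\begin{equation}\label{eq:source}
\|X_0v_\tau\|_{L^1}+\sum_{i=1}^q\|X_i^2v_\tau^{m_i}\|_{L^1}\lesssim1 .
\end{equation}
On the other hand, let $h:=t_0\tau^{b_\alpha/2}$ and $1\le J'\le J$. By the choice of
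$\eta$, we have $|\Delta^{J'}_{hX_\alpha}v_\tau|=\tau^\theta$ on each selected
$Q(x_j,\eta/2)$. Hence
\begin{equation}\label{eq:lower}
h^{-s}\|\Delta^{J'}_{hX_\alpha}v_\tau\|_{L^p(\bigcup_jQ(x_j,\eta/2))}
\gtrsim\tau^{(\gamma_p(\theta)-sb_\alpha)/2}\longrightarrow\infty
\qquad\text{as }\tau\to0 .
\end{equation}

\paragraph{Conclusion} Choose balls $U_k'\Subset U_k$, $k\ge1$, where the $U_k$ are
disjoint and lie in a compact subset of $U$. Perform Steps 2 and 3 with $U'=U_k'$. For
small $\tau$ all cells then lie in $U_k$.

By \eqref{eq:source} there is $a_k\in(0,2^{-k}]$ such that, for all small $\tau$, the
function $a_kv_\tau$ is a classical solution of \eqref{eq:main} with a source of $L^1$
norm at most $2^{-k}$. Next choose $\tau_k\le2^{-k}$ so small that $a_k$ times the
left-hand side of \eqref{eq:lower} is at least $k$ for all $J'\le J$.

The sum $u:=\sum_ka_kv_{\tau_k}$ is continuous, non-negative and compactly supported in
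$U$. The supports of its terms are disjoint, so the equations and the inequalities
\eqref{eq:entropy} add up. Thus $u$ is an entropy solution with $S\in L^1$. For each
$J'\le J$ we have
\[
\limsup_{h\downarrow0}h^{-s}\|\Delta^{J'}_{hX_\alpha}u\|_{L^p(U)}=\infty .
\]
The case $J'=3$ is the second assertion. The case $J'=J$ and \eqref{eq:interp} show that
$u\notin W^{s,p}(U)$.

For the last statement of the theorem, let $\theta\in[0,1]$ attain the minimum in
\eqref{eq:sstar}, and let $r:=r(\theta,x_0)$. In any small ball around $x_0$, pick a point
where $\spn\{X_\beta:b_\beta<r\}$ has maximal dimension. This dimension is constant near
that point, and it is less than $n$ because $r(\theta,\cdot)=r$ there. Hence
\eqref{eq:irr} holds on a neighbourhood of that point for some word $\alpha$ with
$b_\alpha=r$, and the first part applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} P.~Alphonse, B.~Guelmame and J.~Vovelle.
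A quantitative averaging lemma for spatially dependent vector fields.
arXiv:2604.15884, 2026.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om.
\emph{Interpolation Spaces. An Introduction}. Springer, 1976.

\bibitem{Bou} F.~Bouchut.
Hypoelliptic regularity in kinetic equations.
\emph{J. Math. Pures Appl.}, 81:1135--1159, 2002.

\bibitem{BDM} E.~Bouin, J.~Dolbeault and A.~Mellet.
Nonlinear kinetic Fokker--Planck equations: existence and diffusion limits.
arXiv:2606.31899, 2026.

\bibitem{BCD} G.~Brigati, G.~Carlier and J.~Dolbeault.
The fundamental solution of a nonlinear kinetic Fokker--Planck equation.
arXiv:2603.26650, 2026.

\bibitem{BGW} S.~Bruno, B.~Gess and H.~Weber.
Optimal regularity in time and space for stochastic porous medium equations.
\emph{Ann. Probab.}, 50:2288--2343, 2022.

\bibitem{CP} G.-Q.~Chen and B.~Perthame.
Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations.
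\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 20:645--668, 2003.

\bibitem{DNZ} H.~Dietert, L.~Niebel and R.~Zacher.
Nonlinear kinetic diffusion equations with $p$-growth.
arXiv:2605.18521, 2026.

\bibitem{EKM} M.~Erceg, K.~H.~Karlsen and D.~Mitrovi\'c.
Regularity of velocity averages in kinetic equations with heterogeneity.
arXiv:2507.04102, 2025.

\bibitem{Fol} G.~B.~Folland.
Subelliptic estimates and function spaces on nilpotent Lie groups.
\emph{Ark. Mat.}, 13:161--207, 1975.

\bibitem{Ges} B.~Gess.
Optimal regularity for the porous medium equation.
\emph{J. Eur. Math. Soc.}, 23:425--465, 2021.

\bibitem{GS} B.~Gess and J.~Sauer.
Optimal regularity in time and space for nonlocal porous medium type equations.
arXiv:2311.06225, 2023.

\bibitem{GST} B.~Gess, J.~Sauer and E.~Tadmor.
Optimal regularity in time and space for the porous medium equation.
\emph{Anal. PDE}, 13:2441--2480, 2020.

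\bibitem{Goo} R.~Goodman.
Lifting vector fields to nilpotent Lie groups.
\emph{J. Math. Pures Appl.}, 57:77--85, 1978.

\bibitem{HWZ} Z.~Hao, Z.~Wu and X.~Zhang.
Kinetic Fokker--Planck equations with nonlinear diffusion.
arXiv:2607.00458, 2026.

\bibitem{Hor} L.~H\"ormander.
Hypoelliptic second order differential equations.
\emph{Acta Math.}, 119:147--171, 1967.

\bibitem{LPT} P.-L.~Lions, B.~Perthame and E.~Tadmor.
A kinetic formulation of multidimensional scalar conservation laws and related equations.
\emph{J. Amer. Math. Soc.}, 7:169--191, 1994.

\bibitem{NSW} A.~Nagel, E.~M.~Stein and S.~Wainger.
Balls and metrics defined by vector fields I: Basic properties.
\emph{Acta Math.}, 155:103--147, 1985.

\bibitem{RS} L.~P.~Rothschild and E.~M.~Stein.
Hypoelliptic differential operators and nilpotent groups.
\emph{Acta Math.}, 137:247--320, 1976.

\bibitem{Str} B.~Street.
Multi-parameter Carnot--Carath\'eodory balls and the theorem of Frobenius.
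\emph{Rev. Mat. Iberoam.}, 27:645--732, 2011.

\bibitem{TT} E.~Tadmor and T.~Tao.
Velocity averaging, kinetic formulations, and regularizing effects in quasi-linear PDEs.
\emph{Comm. Pure Appl. Math.}, 60:1488--1521, 2007.

\end{thebibliography}

\end{document}
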